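\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{subsection}

\newcommand\z{\mathbb{Z}}
\newcommand\n{\mathbb{N}}
\newcommand\com{\mathbb{C}}
\newcommand\tor{\mathbb{T}}
\newcommand\as{\mathfrak{A}}
\newcommand\hh{\mathcal{H}}
\newcommand\kk{\mathcal{K}}
\newcommand\lh{\mathcal{L}}
\newcommand\bb{\mathcal{B}}
\newcommand\kp{\mathbf{p}}
\newcommand\id{\operatorname{id}}
\newcommand\sh{\operatorname{Sh}}
\newcommand\rk{\operatorname{rk}}
\newcommand\proj{\operatorname{pr}}

\begin{document}

\title{On shape equivalences of $C^*$-algebras, asymptotic morphisms, and property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

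\begin{abstract}
We prove that a shape equivalence of separable $C^*$-algebras need not be invertible in the asymptotic homotopy category of Connes and Higson. So Dadarlat's functor from this category into the shape category does not reflect isomorphisms, although it is bijective on isomorphism classes of objects. This gives a negative answer to the $C^*$-algebraic form of a problem that goes back to Chapman--Siebenmann and Edwards--Hastings: is every shape equivalence a strong shape equivalence?

More precisely, we construct a separable unital $C^*$-algebra $A$ and an asymptotic morphism $(\theta_t):A\to A$ that equals the identity at all integer values of $t$ and has no left inverse up to homotopy. We deduce the existence of a surjective $*$-homomorphism that is a shape equivalence but not an asymptotic equivalence, even after tensoring with the compact operators. The obstruction is a strand of an infinite braid that escapes to infinity; Kazhdan's property (T) makes it homotopy invariant. The problem for commutative algebras, i.e., for compacta, is not settled here.
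\end{abstract}

\tableofcontents

\section*{Introduction}

Shape theory studies a compact metric space through the tower of polyhedra that approximate it. A shape morphism is given by maps between two such towers that commute with the bonding maps up to homotopy; a {\it strong} shape morphism also remembers the homotopies. It is an old problem whether a strong shape morphism that is invertible in the shape category is invertible itself. In the language of ends it was raised by Chapman and Siebenmann \cite{cs}, who asked whether all weak proper homotopy equivalences are proper homotopy equivalences. Edwards and Hastings \cite{eh} proved that one can always {\it replace} a weak equivalence by a genuine one. Thus the two shape theories have the same isomorphism classes of objects. The question for morphisms remained; see \cite{ds} and \cite{dg}.

Both theories extend to separable $C^*$-algebras. Noncommutative shape theory is due to Effros and Kaminker \cite{ek} and to Blackadar \cite{bl}. The role of the strong shape category is played by the homotopy category of {\it asymptotic morphisms} of Connes and Higson \cite{ch}, whose stabilization is $E$-theory. Dadarlat \cite{dad} constructed a functor $\sh$ from the asymptotic category into the shape category, and he proved the analogue of the Edwards--Hastings theorem: shape equivalent algebras are isomorphic in the asymptotic category. More recently, Carri\'on and Schafhauser \cite{casc} put a topology on the morphism sets of the asymptotic category and identified the shape category with the corresponding Hausdorff quotient. These results leave open the $C^*$-algebraic form of the problem above:
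\begin{center}
{\it if $\sh(\varphi)$ is invertible, must $\varphi$ be invertible?}
\end{center}
As far as the author knows, this question has not been answered before.

We prove that the answer is negative. Theorem \ref{tmain} gives a separable unital algebra $A$ and an asymptotic morphism $\theta:A\to A$ such that $\sh(\theta)$ is the {\it identity}, whereas $\theta$ has no left inverse. Theorem \ref{thom} gives an ordinary $*$-homomorphism $\beta$ that is a shape equivalence, whereas neither $\beta$ nor $\beta\otimes\id_{\kk}$ has a left inverse in the asymptotic category. Our algebras are far from being commutative, and we do {\it not} solve the original problem for compacta (cf. Remark \ref{rfin}).

Let us explain the argument. Consider the sequences $(w_j)_{j\ge1}$ of points of the unit circle in which, of any two neighbours, at least one equals $1$. A path in this space determines a braid on infinitely many strands: a full turn of $w_j$ interchanges the $j$th strand with the next one. If we turn $w_1$, then $w_2$, and so on, then the first strand escapes to infinity. The morphism $\theta$ performs exactly this motion with the eigenvalues of a certain unitary $x\in A$. An escaping strand cannot be removed by a homotopy, provided that this homotopy is continuous {\it uniformly in $j$}. Yet an asymptotic morphism controls only finitely many elements of $A$ at any given moment. So our main task is to recover all the $w_j$, with uniform estimates, from finitely many elements. For this purpose we label the eigenspaces of $x$ by distinct irreducible representations of a single group with property (T).

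Both ingredients have predecessors. The motion that we use corresponds to the shift endomorphism of the infinite symmetric group. This endomorphism is inner on every finitely generated subgroup but is not surjective; endomorphisms of this sort are a classical source of counterexamples in unpointed homotopy theory (see \cite{hel} and \cite{fh}). Dydak and Geoghegan \cite{dg} related the comparison of free and pointed pro-homotopy equivalences to the non-commutativity of certain loops. The idea of tensoring with the finite-dimensional representations of a property (T) group in order to obtain uniform estimates was used by Wassermann \cite{was}, and it was applied to asymptotic morphisms by Manuilov and Thomsen \cite{mt}.

The paper is arranged as follows. In \S\ref{sold} we recall the two categories in question and the facts about them that we use. In \S\ref{snew} we define the invariant, construct $A$ and $\theta$, and prove the main theorem. In \S\ref{shom} we pass from $\theta$ to a $*$-homomorphism and discuss the limits of the method.

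\section{Notation and preliminaries}\label{sold}

This section contains no new results.

In \S\ref{snot} we fix notation and recall Kazhdan projections.

In \S\ref{sas} we recall the asymptotic category.

In \S\ref{ssh} we describe the functor $\sh$ and give a condition ensuring that $\sh(\theta)=\id$.

\subsection{Conventions}\label{snot}

We write $\n=\{1,2,\dots\}$, and $\tor$ is the unit circle in $\com$. A {\it homomorphism} of $C^*$-algebras is a $*$-homomorphism that is not required to be unital; $[A,B]$ is the set of homotopy classes of homomorphisms $A\to B$. For a Hilbert space $H$ we write $\bb(H)$ and $\kk(H)$ for the bounded and the compact operators on it, and $\kk=\kk(\ell^2)$.

For a $C^*$-algebra $B$ we set
$$\as B=C_b([1,\infty),B)/C_0([1,\infty),B).$$
To specify an element of $\as B$ it suffices to give a bounded continuous function for large values of $t$.

Let $G$ be a discrete group with property (T). Then the full group algebra $C^*(G)$ contains the {\it Kazhdan projection} $\kp$, which acts in every unitary representation of $G$ as the orthogonal projection onto the invariant vectors (see \cite{aw}). In particular, $g\kp=\kp$ for all $g\in G$, and the trivial character takes the value $1$ on $\kp$. Hence for any homomorphism $V:C^*(G)\to Q$ and any $b\in Q$ we have
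\begin{equation}\label{ekp}
V(g)b=b\ \text{ for all }g\in G\quad\Longleftrightarrow\quad V(\kp)b=b.
\end{equation}

\subsection{Asymptotic morphisms}\label{sas}

\begin{defi}\label{das}
Let $A$ and $B$ be $C^*$-algebras, with $A$ separable.

1. An {\it asymptotic morphism} $\varphi:A\to B$ is a family of maps $\varphi_t:A\to B$, $t\ge1$, such that all the functions $t\mapsto\varphi_t(a)$ are bounded and continuous, and the resulting map $A\to\as B$ is a homomorphism. Two asymptotic morphisms are {\it equivalent} if these homomorphisms coincide.

2. We call $\varphi$ {\it continuous} if the corresponding map $A\to C_b([1,\infty),B)$ is continuous.

3. A {\it homotopy} is an asymptotic morphism $A\to C([0,1],B)$. The homotopy class of $\varphi$ is denoted by $[\varphi]$. A homomorphism is regarded as a constant asymptotic morphism.
\end{defi}

The following facts are due to Connes and Higson \cite{ch}; see also \S25.1 and \S25.3 of \cite{blk}.

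\begin{pr}\label{pas}
Let $A$ and $B$ be separable.
\begin{enumerate}
\item\label{icont} Equivalent asymptotic morphisms are homotopic, and any asymptotic morphism is equivalent to a continuous one.

\item\label{icomp} There is a composition of homotopy classes with the following property. Let $\theta:A\to B$ and $\varphi:B\to C$ be continuous asymptotic morphisms, and let $A_0\subset A$ be a countable set. Then there exists a continuous increasing unbounded function $r_0:[1,\infty)\to[1,\infty)$ such that for any continuous increasing $r\ge r_0$ the class $[\varphi]\circ[\theta]$ contains an asymptotic morphism $\chi$ satisfying
$$\chi_t(a)=\varphi_{r(t)}(\theta_t(a))\quad\text{for all }a\in A_0.$$

\item\label{icat} This composition is associative, and it is the obvious one if one of the factors is a homomorphism. In particular, separable $C^*$-algebras and homotopy classes of asymptotic morphisms form a category, the {\it asymptotic category}.
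\end{enumerate}
\end{pr}

\begin{rema}\label{runif}
Let $\varphi$ be continuous and let $a,b$ belong to its source. Then $\varphi_t(a+\mu b)-\varphi_t(a)-\mu\varphi_t(b)$ tends to $0$ uniformly for $\mu$ in a compact subset of $\com$. Indeed, these functions of $t$ form a compact subset of the space of functions vanishing at infinity.
\end{rema}

\subsection{On the shape functor}\label{ssh}

\begin{defi}\label{dsh}
1. A homomorphism $i:C\to C'$ is {\it semiprojective} if the following holds. For any increasing sequence of closed ideals $J_l$ of a $C^*$-algebra $F$ and any homomorphism $\tau:C'\to F/\overline{\cup J_l}$, the composition $\tau\circ i$ lifts to a homomorphism $C\to F/J_l$ for some $l$.

2. A {\it shape system} for $A$ is a sequence of separable $C^*$-algebras $A_n$ and semiprojective homomorphisms $i_n:A_n\to A_{n+1}$ whose inductive limit is $A$. We write $j_n:A_n\to A$ for the canonical maps.
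\end{defi}

Every separable $A$ possesses a shape system, and the {\it shape morphisms} from $A$ into a separable $B$ can be identified with the elements of $\varprojlim_n[A_n,B]$; the identity of $A$ corresponds to $([j_n])$. See \cite{bl} and \cite{dad}.

Let $\varphi:A\to B$ be an asymptotic morphism. Apply semiprojectivity to the ideals of $C_b([1,\infty),B)$ that consist of the functions vanishing on $[l,\infty)$. For each $n$ we obtain a path of homomorphisms $\varphi^n_t:A_n\to B$, defined for large $t$, such that $\varphi^n_t(a)-\varphi_t(j_n(a))\to0$ for all $a\in A_n$. It is proved in \cite{dad} (see also \cite{casc}) that
$$\sh(\varphi)=([\varphi^{n+1}_t\circ i_n])_{n}\in\varprojlim\nolimits_n[A_n,B]$$
depends on $[\varphi]$ only, and that $\sh$ is a functor from the asymptotic category into the shape category. One calls $\varphi$ a {\it shape equivalence} if $\sh(\varphi)$ is invertible.

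\begin{pr}\label{pid}
Let $\theta:A\to A$ be an asymptotic morphism such that $\theta_k=\id_A$ for all $k\in\n$. Then $\sh(\theta)$ is the identity.
\end{pr}
\begin{proof}
This is a standard argument (cf. \S3 of \cite{bl}). Fix $n$, and let $\theta^{n+1}_t$ be defined for $t\ge k_0$, where $k_0\in\n$. As $k$ runs through the integers, the homomorphisms $\theta^{n+1}_k$ converge to $j_{n+1}$ pointwise.

Take $F=C([k_0,\infty],A)$. For an integer $l\ge k_0$ let $J_l\subset F$ consist of the functions that vanish at all integers and on $[l,\infty]$. Then $F/\overline{\cup J_l}$ is the algebra of convergent sequences in $A$, and $(\theta^{n+1}_k)_{k\ge k_0}$ is a homomorphism from $A_{n+1}$ into it. The composition of this homomorphism with $i_n$ lifts to some $F/J_l$. Restricting to $[l,\infty]$ we obtain a homotopy between $\theta^{n+1}_l\circ i_n$ and $j_{n+1}\circ i_n=j_n$.
\end{proof}

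\section{On escaping strands and the main example}\label{snew}

In \S\ref{sstr} we study certain paths in a space $W$ of sequences, and we describe a property of these paths that is invariant under homotopies. No operator algebras are involved here.

In \S\ref{srep} we describe the group representation that we need, and in \S\ref{salg} we construct $A$ and $\theta$.

In \S\ref{scoord} we assign paths in $W$ to certain asymptotic morphisms defined on $A$. This is where property (T) is applied.

In \S\ref{smain} we prove that $\theta$ has no left inverse.

\subsection{Rays and their strands}\label{sstr}

Below $Y$ always denotes either a point or the segment $[0,1]$.

\begin{defi}\label{dw}
1. Let $W$ be the set of sequences $w=(w_j)_{j\in\n}$ in $\tor$ such that for each $j$ we have $w_j=1$ or $w_{j+1}=1$. We endow it with the {\it uniform} metric $\sup_j|w_j-w'_j|$. It is convenient to put $w_0=1$.

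2. For $w\in W$ and $j\in\n$ let $Z_j(w)$ be the set of the two solutions $b\in\com$ of $(2b-2j-1)^2=w_j$. So $Z_j(w)=\{j,j+1\}$ if $w_j=1$. The set $Z(w)\subset\com$ is obtained from $\n$ by replacing $\{j,j+1\}$ with $Z_j(w)$ for every $j$ such that $w_j\neq1$. Note that the pairs being replaced are disjoint.

3. A {\it ray over $Y$} is a continuous map $w:Y\times[t_0,\infty)\to W$ such that for each $j$ the coordinate $w_j$ equals $1$ on $Y\times[t_j,\infty)$ for some $t_j$. A ray over a point is just called a {\it ray}.

4. A {\it strand} of a ray $w$ is a continuous function $f:[t_0,\infty)\to\com$ such that $f(t)\in Z(w(t))$ for all $t$. We call $w$ {\it tame} if each of its strands is eventually equal to a fixed element of $\n$.
\end{defi}

\begin{pr}\label{pstr}
\begin{enumerate}
\item\label{idist} Distinct points of $Z(w)$ are at distance at least $1$. If $w$ and $w'$ are at distance $\delta$, then every point of $Z(w)$ is within $\delta$ of a point of $Z(w')$.

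\item\label{icov} The projection of $\{(w,b)\in W\times\com:\ b\in Z(w)\}$ onto $W$ is a covering map.

\item\label{itame} Let $w$ be a ray over $[0,1]$. If the ray $w(0,-)$ is tame then so is $w(1,-)$.

\item\label{iesc} Let $w$ be a ray. Assume that for all large $n\in\n$ the coordinates $w_{n-1}$ and $w_{n+1}$ equal $1$ on $[n,n+1]$, whereas the restriction of $w_n$ to this segment is a loop of degree one based at $1$. Then $w$ is not tame.
\end{enumerate}
\end{pr}
\begin{proof}
1. The two points of $Z_j(w)$ are at distance $1$, and their real parts lie in $[j,j+1]$. If $w_j\ne1$ then the real parts of all other points of $Z(w)$ lie outside $(j-1,j+2)$. This gives the first statement.

Next, if $a,a'\in\tor$ then every square root of $a$ is within $|a-a'|$ of a square root of $a'$. Hence every point of $Z_j(w)$ is within $\delta/2$ of a point of $Z_j(w')$. We deduce the following fact.

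\smallskip
$(*)$ Let $i\in\n$, and assume that for each $k\in\{i-1,i\}$ we have $w_k=1$ or $w'_k=1$. Then $i$ is within $\delta/2$ of a point of $Z(w')$.
\smallskip

Indeed, if $i\notin Z(w')$ then $w'_k\neq1$ for one of these $k$. Then $w_k=1$; so $i\in Z_k(w)$, whereas $Z_k(w')\subset Z(w')$.

Now let $b\in Z(w)$. If $b$ is an integer that was not replaced then $(*)$ applies to it. Otherwise $b\in Z_j(w)$ for some $j$ with $w_j\ne1$. If $w'_j\neq1$ then $Z_j(w')\subset Z(w')$ and we are done. If $w'_j=1$ then $b$ is within $\delta/2$ of some $i\in\{j,j+1\}$, and $(*)$ applies to this $i$ since $w'_j=w_{j-1}=w_{j+1}=1$.

2. Let $U$ be the open ball of radius $1/4$ around $w$. By assertion \ref{idist}, for $w'\in U$ and $b\in Z(w)$ there is exactly one point $f_b(w')\in Z(w')$ at distance less than $1/2$ from $b$; moreover, $|f_b(w')-b|<1/4$, and all points of $Z(w')$ arise in this way. If $w',w''\in U$ are at distance $\delta<1/4$, then the same assertion gives $|f_b(w')-f_b(w'')|\le\delta$. So the preimage of $U$ is the disjoint union of the graphs of the continuous functions $f_b$, and these graphs are open in it.

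3. The strip $[0,1]\times[t_0,\infty)$ is simply connected and locally path-connected. Hence by assertion \ref{icov} any strand of $w(1,-)$ extends to a continuous function $f$ on this strip with $f(y,t)\in Z(w(y,t))$. By our assumption, $f(0,t)=i$ for some $i\in\n$ and all large $t$. If $t'$ is large enough then also $w_{i-1}=w_i=1$ on $[0,1]\times[t',\infty)$. So on this set the constant function $i$ is a lift of $w$ that agrees with $f$ at a point. By the uniqueness of lifts we obtain $f(1,t)=i$ for $t\ge t'$.

4. For large $n$ and $t\in[n,n+1]$ we have $Z_n(w(t))\subset Z(w(t))$; here we use that $w_{n-1}(t)=w_{n+1}(t)=1$ in the case $w_n(t)=1$. Since the loop $w_n$ has degree one, its continuous square root that starts at $-1$ ends at $1$. So the corresponding point of $Z_n(w(t))$ moves from $n$ to $n+1$. We concatenate these paths and extend the result back to $t_0$ using assertion \ref{icov}. This gives a strand $f$ with $f(n)=n$ for all large $n$.
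\end{proof}

\begin{rema}\label{rc}
1. The basic example is the ray $c:[1,\infty)\to W$ defined as follows: for $t\in[n,n+1]$ we set $c_n(t)=e^{2\pi it}$ and $c_j(t)=1$ for $j\neq n$. It is not tame. Note that $c(n)=(1,1,\dots)$ for all $n\in\n$.

2. The choice of the metric is essential. For the product topology on $W$, the formula $(y,t)\mapsto c(t/y)$ extends to $y=0$ and gives a homotopy between $c$ and the constant ray.
\end{rema}

\subsection{A representation of a Kazhdan group}\label{srep}

From now on $G=\z^3\rtimes SL_3(\z)$. This group has property (T); see Example 1.7.4(i) of \cite{bhv}. Let $\alpha:G\to G$ be the endomorphism $(v,m)\mapsto(2v,m)$.

For $j\in\n$ let $O_j$ be the finite set of characters $\kappa:\z^3\to\tor$ of order exactly $2^j$. The group $SL_3(\z)$ acts on it by $(m\kappa)(v)=\kappa(m^{-1}v)$. This action is transitive, since $O_j$ can be identified with the set of unimodular vectors in $(\z/2^j\z)^3$, and elementary matrices act transitively on the latter. The map $\kappa\mapsto\kappa^2$ is an equivariant surjection $O_{j+1}\to O_j$. Each of its fibres is a coset of the group of the eight characters of $(\z/2\z)^3$.

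We set $H_j=\ell^2(O_j)$ and $H=\bigoplus_{j\in\n}H_j$. We define a unitary representation $\pi=\bigoplus\pi_j$ of $G$ on $H$ and an operator $S$, which sends each $H_j$ into $H_{j+1}$, by the formulas
$$(\pi(v,m)f)(\kappa)=\kappa(v)f(m^{-1}\kappa),\qquad (Sf)(\kappa)=8^{-1/2}f(\kappa^2).$$

\begin{pr}\label{prep}
Let $j\in\n$.
\begin{enumerate}
\item\label{iiso} $S$ is an isometry, and $S\pi(g)=\pi(\alpha(g))S$ for all $g\in G$.

\item\label{im1} Any linear map $H_j\to H$ that intertwines $\pi_j$ with $\pi$ is a multiple of the inclusion.

\item\label{im2} Any linear map $H_j\to H$ that intertwines $\pi_j$ with $\pi\circ\alpha$ is a multiple of $S|_{H_j}$.

\item\label{icuntz} On $H_{j+1}$ we have $\sum_{v\in\{0,1\}^3}\pi(v)^{-1}SS^*\pi(v)=1$.
\end{enumerate}
\end{pr}
\begin{proof}
Assertion \ref{iiso} is immediate from the formulas, since $\kappa(2v)=\kappa^2(v)$.

To prove the next two assertions, consider the matrix entries $a(\kappa',\kappa)$ of an intertwiner, where $\kappa\in O_j$ and $\kappa'\in\cup_kO_k$. Equivariance with respect to $\z^3$ means that $a(\kappa',\kappa)=0$ unless $\kappa'=\kappa$ (in assertion \ref{im1}) or $\kappa'^2=\kappa$ (in assertion \ref{im2}). The remaining pairs form a single $SL_3(\z)$-orbit, which is isomorphic to $O_j$ and to $O_{j+1}$, respectively. Equivariance with respect to $SL_3(\z)$ means that $a$ is constant on this orbit.

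Lastly, $SS^*$ projects $H_{j+1}$ onto the functions that are constant on the fibres of the squaring map. On each fibre the eight functions $\kappa\mapsto\kappa(v)^{-1}$, $v\in\{0,1\}^3$, form an orthogonal basis. This gives assertion \ref{icuntz}.
\end{proof}

\subsection{The algebra and its asymptotic endomorphism}\label{salg}

Let $D$ be the universal unital $C^*$-algebra generated by a unitary representation $(u_g)_{g\in G}$, an isometry $s$, and a unitary $x$, subject to the relations
\begin{equation}\label{erel}
su_g=u_{\alpha(g)}s,\qquad xu_g=u_gx,\qquad (x-1)s(x-1)=0.
\end{equation}
Every $w\in W$ gives a representation of $D$ on $H$: we send $u_g$ to $\pi(g)$, $s$ to $S$, and $x$ to the operator that acts on $H_j$ as the scalar $w_j$. The last relation in (\ref{erel}) holds since $(w_{j+1}-1)(w_j-1)=0$.

We write $\sigma_t$ for the representation corresponding to $c(t)$ (see Remark \ref{rc}(1)), and $\sigma$ for the one corresponding to $(1,1,\dots)$. Let $e_n\in\kk(H)$ be the projection onto $H_n$. Then for $t\in[n,n+1]$ we have $\sigma_t(x)-\sigma(x)=(e^{2\pi it}-1)e_n$.

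\begin{defi}\label{da}
1. We set
$$A=\{(k+\sigma(d),d):\ k\in\kk(H),\ d\in D\}\subset\bb(H)\oplus D.$$
This is a separable unital $C^*$-algebra. We identify $k$ with $(k,0)$ and $d$ with $(\sigma(d),d)$. So any element of $A$ is uniquely of the form $k+d$, and we have $dk=\sigma(d)k$ and $kd=k\sigma(d)$.

2. For $t\ge1$ we set $\theta_t(k+\sigma(d),d)=(k+\sigma_t(d),d)$.

3. Let $\hh$ be any Hilbert space that contains $H$ as a closed subspace. We define a homomorphism $q:A\to\bb(\hh)$ by letting $(k+\sigma(d),d)$ act as $k+\sigma(d)$ on $H$ and as zero on its orthogonal complement.
\end{defi}

\begin{pr}\label{ptheta}
\begin{enumerate}
\item\label{ith1} $\theta=(\theta_t)$ is a continuous asymptotic morphism $A\to A$.

\item\label{ith2} All $\theta_t$ fix the elements $u_g$ and $e_j$. For $t\in[n,n+1]$ we have $\theta_t(x)=x+(e^{2\pi it}-1)e_n$.

\item\label{ith3} $\theta_n=\id_A$ for all $n\in\n$; hence $\sh(\theta)$ is the identity.

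\item\label{ith4} In $A$ the projections $e_n$ commute with all $u_g$, and $xe_n=e_n$.
\end{enumerate}
\end{pr}
\begin{proof}
Consider those $d\in D$ for which the operators $\sigma_t(d)-\sigma(d)$ are compact, depend on $t$ norm-continuously, and tend to $0$ in the $*$-strong topology. These elements form a $C^*$-subalgebra that contains the generators; so it equals $D$. Thus $\theta_t$ takes values in $A$ and is pointwise continuous in $t$. The maps $\theta_t$ are linear, $*$-preserving, and of norm at most $3$. For $a=k+d$ and $a'=k'+d'$ we have
$$\theta_t(a)\theta_t(a')-\theta_t(aa')=k\,(\sigma_t(d')-\sigma(d'))+(\sigma_t(d)-\sigma(d))\,k'.$$
This tends to $0$ in norm, since $k$ and $k'$ are compact. So we obtain assertion \ref{ith1}.

The remaining assertions are clear from the definitions and Proposition \ref{pid}.
\end{proof}

\subsection{On the coordinates of an asymptotic morphism}\label{scoord}

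We fix $\hh\supset H$. Let $\lh_j$ be the Hilbert space of linear maps $H_j\to\hh$ with the Hilbert--Schmidt norm, and let $\lh=\bigoplus_{j\in\n}\lh_j$. We need three kinds of operators on $\lh$.

\begin{itemize}
\item The algebra $\bb(\hh)$ acts on each $\lh_j$ by composition on the left.

\item For $g\in G$ and $\xi\in\lh_j$ we set $R(g)\xi=\xi\circ\pi_j(g)^{-1}$. This is a unitary representation of $G$.

\item For $\xi\in\lh_{j+1}$ we set $T\xi=\xi\circ S|_{H_j}\in\lh_j$, and $T=0$ on $\lh_1$.
\end{itemize}

The operators $R(g)$ and $T$ commute with $\bb(\hh)$. Denote by $N$ the projection of $\lh$ onto $\bigoplus_{j\ge2}\lh_j$. Then Proposition \ref{prep}(\ref{iiso},\ref{icuntz}) gives
\begin{equation}\label{et}
R(g)T=TR(\alpha(g)),\qquad\sum_{v\in\{0,1\}^3}R(v)^*T^*TR(v)=N.
\end{equation}

We will work in the algebra $Q=\as\, C(Y,\bb(\lh))$ and in its subalgebra $Q_0=\as\, C(Y,\prod_j\bb(\lh_j))$; here the product is the $C^*$-algebra of bounded sequences with the supremum norm. Operators on $\lh$ give constant elements of $Q$.

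Let $P$ be a projection in $Q_0$. Applying functional calculus to a self-adjoint representative, we can represent $P$ by a norm-continuous function $(y,t)\mapsto(P_j(y,t))_{j}$ that is defined for large $t$ and takes values in projections. Recall that projections at distance less than $1$ have equal ranks. Since $Y$ is connected, the rank of $P_j(y,t)$ for large $t$ depends neither on $(y,t)$ nor on the representative. We denote it by $\rk_jP$.

Now let $\Phi:A\to C(Y,\bb(\hh))$ be an asymptotic morphism; we write $\Phi_{y,t}(a)$ for $\Phi_t(a)(y)$. It gives a homomorphism $\lambda:A\to Q_0$ whose image commutes with $R(g)$ and $T$. Hence the formulas
$$V(g)=\lambda(u_g)R(g),\qquad V'(g)=\lambda(u_{\alpha(g)})R(g)$$
define homomorphisms $V,V':C^*(G)\to Q_0$ that send $1$ to $\lambda(1)$. We put
$$P=V(\kp),\qquad P'=V'(\kp).$$
We have $\lambda(1)P=P$. Moreover, $\lambda(x)$ and $\lambda(e_n)$ commute with all $V(g)$, and so with $P$. In particular, $\lambda(e_n)P$ is a projection.

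\begin{defi}\label{dadm}
1. We call $\Phi$ {\it admissible} if for all $j,n\in\n$ we have
$$\rk_jP=\rk_jP'=1\quad\text{and}\quad\rk_j(\lambda(e_n)P)=\delta_{nj}.$$

2. Let $\Phi$ be admissible. Choose a representative of $P$ as above, and let $\xi_j=\xi_j(y,t)$ be a unit vector in the range of $P_j(y,t)$. The {\it coordinates} of $\Phi$ are the functions
$$z_j(y,t)=\langle\Phi_{y,t}(x)\xi_j,\xi_j\rangle=\operatorname{Tr}\bigl(P_j(y,t)\Phi_{y,t}(x)\bigr).$$
They are defined for large $t$, and they do not depend on the choice of $\xi_j$.
\end{defi}

We write $\approx$ between two expressions depending on $(j,y,t)$ if their difference tends to $0$ as $t\to\infty$, {\it uniformly in $j$ and $y$}. Note that any equality in $Q$ yields an estimate of this kind. If we change the representative of $P$ or replace $\Phi$ by an equivalent asymptotic morphism, then the new coordinates are $\approx$ to the old ones.

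\begin{pr}\label{padm}
\begin{enumerate}
\item\label{iq} The homomorphism $q$ is admissible, and its coordinates satisfy $z_j\approx1$.

\item\label{ihom} If one end of a homotopy is admissible, then so are the homotopy itself and its other end.

\item\label{irep} Let $\varphi,\chi:A\to\bb(\hh)$ be asymptotic morphisms. Assume that $\chi_t(a)=\varphi_{r(t)}(a)$ for all $a$ of the form $u_g$ or $e_n$, where $r$ is continuous and tends to infinity. If $(P_j(t))$ represents the projection $P$ for $\varphi$, then $(P_j(r(t)))$ represents it for $\chi$. Moreover, $\chi$ is admissible if and only if $\varphi$ is.
\end{enumerate}
\end{pr}
\begin{proof}
1. For $\Phi=q$ the projections $P$ and $P'$ are constant. Their $j$th components project onto the spaces of intertwiners described in Proposition \ref{prep}(\ref{im1},\ref{im2}). So $\xi_j$ is a multiple of the inclusion $H_j\to\hh$, and we have $q(e_n)\xi_j=\delta_{nj}\xi_j$ and $q(x)\xi_j=\xi_j$.

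2. Evaluation at an end of $[0,1]$ sends the projections associated to the homotopy to those associated to this end, and it preserves all $\rk_j$.

3. The substitution $t\mapsto r(t)$ defines an endomorphism of $Q_0$ that preserves all $\rk_j$. It sends the elements $V(g)$, $V'(g)$, and $\lambda(e_n)$ for $\varphi$ to the corresponding elements for $\chi$. Hence the same is true for $P$ and $P'$.
\end{proof}

Now we prove the key estimates.

\begin{pr}\label{pcoord}
Let $\Phi$ be admissible.
\begin{enumerate}
\item\label{ic1} The map $(y,t)\mapsto(z_j(y,t))_j$ is continuous for the supremum norm.

\item\label{ic2} $\Phi_{y,t}(x)\xi_j\approx z_j\xi_j$ and $|z_j|\approx1$.

\item\label{ic3} For any fixed $n$ we have $\Phi_{y,t}(e_n)\xi_j\approx\delta_{nj}\xi_j$. Moreover, $z_n(y,t)\to1$ as $t\to\infty$, uniformly in $y$.

\item\label{ic4} $(z_j-1)(z_{j+1}-1)\approx0$.
\end{enumerate}
\end{pr}
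\begin{proof}
We omit $(y,t)$ from the notation.

1. Both $\Phi(x)$ and $(P_j)_j$ are norm-continuous. It remains to note that the trace norm of a difference of two rank one projections is at most twice its operator norm.

2. Since $\lambda(x)$ commutes with $P$, we have $\Phi(x)\xi_j\approx P_j\Phi(x)\xi_j=z_j\xi_j$. Since $\lambda(x)^*\lambda(x)P=P$, we also have $\|\Phi(x)\xi_j\|\approx1$.

3. Represent $\lambda(e_n)P$ by projections $P^{(n)}_j$. Then $\Phi(e_n)\xi_j\approx P^{(n)}_j\xi_j$ and $P_jP^{(n)}_j\approx P^{(n)}_j$. By admissibility, $P^{(n)}_j=0$ for $j\neq n$, whereas $P^{(n)}_n$ and $P_n$ both have rank one; so $P^{(n)}_n\approx P_n$. This proves the first statement. Since $xe_n=e_n$, we obtain
$$\Phi(x)\xi_n\approx\Phi(x)\Phi(e_n)\xi_n\approx\Phi(e_n)\xi_n\approx\xi_n,$$
and this gives the second one.

4. We compare the following two vectors of $\lh_j$:
$$\eta_j=\Phi(s)\xi_j,\qquad\eta'_j=\sqrt8\,T\xi_{j+1}.$$

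Firstly, both of them almost belong to the range of $P'_j$. Indeed, $V(g)P=P$ for all $g\in G$. So (\ref{erel}) and (\ref{et}) give
$$V'(g)\lambda(s)P=\lambda(s)V(g)P=\lambda(s)P,\qquad V'(g)TP=TV(\alpha(g))P=TP.$$
By (\ref{ekp}) we obtain $P'\lambda(s)P=\lambda(s)P$ and $P'TP=TP$. Hence $P'_j\eta_j\approx\eta_j$ and $P'_j\eta'_j\approx\eta'_j$.

Secondly, both of them almost have norm one. For $\eta_j$ this follows from $\lambda(s)^*\lambda(s)P=P$. Next, for $v\in\z^3$ we have
$$PT^*TP=PV(v)^*T^*TV(v)P=PR(v)^*T^*TR(v)P.$$
Summing over $v\in\{0,1\}^3$ and applying (\ref{et}), we obtain $8PT^*TP=PNP$. Hence $\|\eta'_j\|\approx1$.

Since $P'_j$ has rank one, it follows that $\eta_j\approx\mu_j\eta'_j$ for some $\mu_j=\mu_j(y,t)\in\tor$. Now, $T$ commutes with $\Phi(x)$; so assertion \ref{ic2} gives $\Phi(x)\eta'_j\approx z_{j+1}\eta'_j$. Therefore $\Phi(x)\eta_j\approx z_{j+1}\eta_j$. We also have $\Phi(1)\xi_j\approx\xi_j$ and $\Phi(1)\eta_j\approx\eta_j$. Thus the last relation in (\ref{erel}) yields
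$$0\approx\Phi(x-1)\Phi(s)\Phi(x-1)\xi_j\approx(z_j-1)\Phi(x-1)\eta_j\approx(z_j-1)(z_{j+1}-1)\eta_j.$$
It remains to recall that $\|\eta_j\|\approx1$.
\end{proof}

\begin{rema}\label{rray}
So an admissible $\Phi$ determines a ray over $Y$. To make this precise, define a continuous map $\omega:\com\setminus\{0\}\to\tor$ by
$$\omega(z)=1\ \text{ if }\operatorname{Re}z\ge0,\qquad\omega(z)=-(z/|z|)^2\ \text{ if }\operatorname{Re}z\le0.$$
Its restriction to $\tor$ has degree one, and $\omega(z)=1$ whenever $|z-1|<1$.

By Proposition \ref{pcoord}(\ref{ic2},\ref{ic4}) there is $t_0$ such that $|z_j|\ge1/2$ and $|z_j-1|\,|z_{j+1}-1|<1$ for $t\ge t_0$ and all $j$ and $y$. So $w_j=\omega(z_j)$ defines a map $w:Y\times[t_0,\infty)\to W$. This map is continuous by part \ref{ic1} of the proposition, since $\omega$ is uniformly continuous on $\{|z|\ge1/2\}$. It is a ray over $Y$ by part \ref{ic3}.
\end{rema}

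\subsection{The main theorem}\label{smain}

\begin{theo}\label{tmain}
Let $A$, $\theta$, and $q:A\to\bb(\hh)$ be as in Definition \ref{da}.

I. There is no asymptotic morphism $\varphi:A\to\bb(\hh)$ such that $[\varphi]\circ[\theta]=[q]$.

II. The shape morphism $\sh(\theta)$ is the identity of $A$, whereas $[\theta]$ has no left inverse in the asymptotic category. In particular, the functor $\sh$ does not reflect isomorphisms.
\end{theo}
\begin{proof}
I. Assume that $\varphi$ exists; we can take it to be continuous. Apply Proposition \ref{pas}(\ref{icomp}) to the set $A_0$ consisting of $x$ and of all $u_g$ and $e_n$. So for any continuous increasing $r\ge r_0$ we have an asymptotic morphism $\chi$ that is homotopic to $q$ and equals $\varphi_{r(t)}\circ\theta_t$ on $A_0$. By Proposition \ref{padm}(\ref{iq},\ref{ihom}), $\chi$ is admissible. Since $\theta_t$ fixes $u_g$ and $e_n$, part \ref{irep} of that proposition shows that $\varphi$ is admissible as well.

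Now we choose $r$. Let $\xi_j(\tau)$ be the unit vectors associated to $\varphi$ at the moment $\tau$. Fix $n\in\n$. By Proposition \ref{pcoord}(\ref{ic3}) and Remark \ref{runif},
$$\bigl\langle\varphi_\tau(x+(\mu-1)e_n)\,\xi_j(\tau),\,\xi_j(\tau)\bigr\rangle\longrightarrow1+(\mu-1)\delta_{nj}\qquad(\tau\to\infty)$$
uniformly in $\mu\in\tor$ and in $j\le n+1$. Choose $\tau_n$ such that the two sides differ by less than $1/2$ for $\tau\ge\tau_n$. We take $r\ge r_0$ satisfying $r(n)\ge\tau_n$ for all $n$, and fix the corresponding $\chi$.

By Proposition \ref{padm}(\ref{irep}), the coordinates of $\chi$ can be computed using the vectors $\xi_j(r(t))$. Recall that $\theta_t(x)=x+(e^{2\pi it}-1)e_n$ for $t\in[n,n+1]$. So for these $t$ and $j\le n+1$ the $j$th coordinate of $\chi$ differs from $c_j(t)$ by less than $1/2$.

Let $\Phi$ be a homotopy whose ends at $y=0$ and $y=1$ are $q$ and $\chi$, respectively. It is admissible. Let $z_j$ be its coordinates, and let $w$ be the ray over $[0,1]$ given by Remark \ref{rray}.

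By Proposition \ref{padm}(\ref{iq}) we have $w(0,t)=(1,1,\dots)$ for large $t$. So the ray $w(0,-)$ is tame.

On the other hand, $z_j(1,-)$ agree with the coordinates of $\chi$ up to $\approx$. Hence for all large $n$ we have
$$|z_j(1,t)-c_j(t)|<1\qquad\text{for }t\in[n,n+1]\text{ and }j\le n+1.$$
For $j=n\pm1$ this gives $w_j(1,t)=1$ on $[n,n+1]$. For $j=n$ it shows that the linear homotopy between the paths $z_n(1,t)$ and $e^{2\pi it}$ avoids $0$, and that its endpoints stay in the disc $|z-1|<1$. Applying $\omega$, we see that $w_n(1,-)$ restricts to a loop of degree one based at $1$ on $[n,n+1]$. Thus $w(1,-)$ is not tame by Proposition \ref{pstr}(\ref{iesc}). This contradicts Proposition \ref{pstr}(\ref{itame}).

II. The first statement is Proposition \ref{ptheta}(\ref{ith3}). If $[\psi]\circ[\theta]=[\id_A]$, then $\varphi=q\circ\psi$ contradicts assertion I.
\end{proof}

\section{On homomorphisms, stabilization, and the commutative case}\label{shom}

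In \S\ref{scyl} we replace $\theta$ by a homomorphism and show that the failure of invertibility survives tensoring with $\kk$.

In \S\ref{sfin} we comment on what the example does and does not show.

\subsection{A homomorphism that is only a shape equivalence}\label{scyl}

We use the standard description of asymptotic morphisms by means of extensions (cf. \cite{ch}). Set
$$E=\{(a,f)\in A\oplus C_b([1,\infty),A):\ f(t)-\theta_t(a)\to0\}.$$
This is a unital $C^*$-algebra. It is separable, being an extension of $A$ by $C_0([1,\infty),A)$. We have two surjective unital homomorphisms $E\to A$:
$$\proj(a,f)=a,\qquad\beta(a,f)=f(1).$$

\begin{theo}\label{thom}
1. The homomorphism $\beta$ is a shape equivalence.

2. Neither $\beta$ nor $\beta\otimes\id_\kk:E\otimes\kk\to A\otimes\kk$ has a left inverse in the asymptotic category.
\end{theo}
\begin{proof}
1. Define $\gamma_t:A\to E$ by $\gamma_t(a)=(a,\ \tau\mapsto\theta_{\max(\tau,t)}(a))$. These maps are linear, $*$-preserving, uniformly bounded, and pointwise continuous in $t$. The norm of $\gamma_t(a)\gamma_t(a')-\gamma_t(aa')$ is the supremum of $\|\theta_\tau(a)\theta_\tau(a')-\theta_\tau(aa')\|$ over $\tau\ge t$. So $\gamma$ is an asymptotic morphism, and we have
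\begin{equation}\label{eg}
\proj\circ\gamma_t=\id_A,\qquad\beta\circ\gamma_t=\theta_t.
\end{equation}

Next, $\gamma\circ\proj$ is equivalent to the path of endomorphisms $\nu_t$ of $E$ given by $\nu_t(a,f)=(a,\ \tau\mapsto f(\max(\tau,t)))$. The formula $(y,t)\mapsto\nu_{1+y(t-1)}$ gives a homotopy between this path and $\nu_1=\id_E$. Thus $[\gamma]$ is invertible in the asymptotic category, with inverse $[\proj]$. By (\ref{eg}), $\sh(\beta)\circ\sh(\gamma)=\sh(\theta)=\id$. Hence $\sh(\beta)$ is invertible.

2. If $[\psi]\circ[\beta]=[\id_E]$, then (\ref{eg}) shows that $[\proj\circ\psi]$ is a left inverse of $[\theta]$. This contradicts Theorem \ref{tmain}(II).

Now let $[\psi]$ be a left inverse of $[\beta\otimes\id_\kk]$. Fix a rank one projection $e\in\kk$, and for a $C^*$-algebra $C$ let $\iota_C:C\to C\otimes\kk$ be the map $-\otimes e$. Since $\iota_A\circ\beta=(\beta\otimes\id_\kk)\circ\iota_E$, we have $[\psi\circ\iota_A]\circ[\beta]=[\iota_E]$. Put $\psi'=(\proj\otimes\id_\kk)\circ\psi\circ\iota_A$. Then (\ref{eg}) gives
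$$[\psi']\circ[\theta]=[(\proj\otimes\id_\kk)\circ\iota_E\circ\gamma]=[\iota_A].$$
The representation of $A$ on $H$ induces a representation $\rho$ of $A\otimes\kk$ on $\hh=H\otimes\ell^2$. If we identify $H$ with $H\otimes e\ell^2\subset\hh$, then $\rho\circ\iota_A=q$. So $\varphi=\rho\circ\psi'$ contradicts Theorem \ref{tmain}(I).
\end{proof}

\subsection{Concluding remarks}\label{sfin}

\begin{rema}\label{rfin}
1. Theorem \ref{thom} is consistent with Dadarlat's theorem. The algebras $E$ and $A$ are isomorphic in the asymptotic category via $\proj$, and $\sh(\proj)=\sh(\beta)$. So two homomorphisms can define the same shape morphism while only one of them is an asymptotic equivalence.

2. We did not use the universality of $D$, except for constructing the representations $\sigma_t$. Hence one can replace $D$ by any quotient through which all $\sigma_t$ factor; in particular, by the concrete algebra $(\bigoplus_t\sigma_t)(D)$.

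3. The argument does not apply to commutative algebras. One can certainly consider the compactum obtained by giving $W$ the product topology. Yet asymptotic morphisms from its function algebra into $\com$ give no uniformity in $j$, and without this uniformity the invariant disappears (see Remark \ref{rc}(2)). So the present paper does not decide whether every shape equivalence of compact metric spaces is a strong shape equivalence. Since the uniformity comes from property (T), our method also gives no answer for nuclear $C^*$-algebras.
\end{rema}

\end{document}
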